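\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Continuum Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interval rings of Heinzer, Loper, Olberding and Toeniskoetter are vacant, atomic, one-dimensional local domains with Pr\"ufer complete integral closure, whose rank one valuation overrings form an arc. We show that the arc can be replaced by any metrizable continuum $X$, and Pr\"ufer by B\'ezout. A regular local ring of dimension at least $\dim X+2$ is dominated by an overring of this kind exactly when its residue field is countable or $X$ is one-dimensional. The bound $\dim X+2$ cannot be lowered in general.
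\end{abstract}

\maketitle

\section{Introduction}

One way to produce integrally closed domains is to prescribe a set of valuation rings and intersect them. Heinzer, Loper, Olberding and Toeniskoetter \cite{Interval} recently did this for a closed interval $I$ of monomial valuations on a two-dimensional regular local ring. The resulting \emph{interval ring} $T_I$ has an unusual combination of properties. In particular it is \emph{vacant} in the sense of Fabbri \cite{Fabbri}: up to closure in the inverse topology, it is an intersection of valuation overrings in only one way. We ask which spaces can take the place of the interval, and over which regular local rings, if all of these properties are to be kept.

By a \emph{continuum} we mean a compact connected metrizable space with more than one point. Dimension of a space means covering dimension, and finite sets are countable. For a one-dimensional local domain $T$, let $X(T)$ be the space obtained from the valuation overrings of $T$, other than the quotient field, by identifying those with the same rank one overring. We call a domain $T$ a \emph{continuum ring} for a continuum $X$ if the following hold.
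\begin{itemize}
\item $T$ is local and integrally closed.
\item $T$ has dimension one and has infinitely many valuation overrings of dimension two.
\item $T$ is neither Noetherian nor completely integrally closed.
\item The complete integral closure $T^*$ is a B\'ezout domain.
\item $T$ is vacant and atomic.
\item $X(T)$ is homeomorphic to $X$.
\end{itemize}
The main result of \cite{Interval} is that $T_I$ has these properties for $X=I$, with Pr\"ufer in place of B\'ezout. We prove the following.

\begin{theorem}\label{Main}
Let $D$ be a regular local ring of dimension $n\ge3$ with residue field $k$, and let $X$ be a continuum with $\dim X\le n-2$. The following are equivalent.
\begin{enumerate}
\item $D$ is dominated by an overring that is a continuum ring for $X$.
\item $D$ is dominated by a vacant one-dimensional local overring $T$ with $X(T)$ homeomorphic to $X$.
\item Either $k$ is countable or $\dim X=1$.
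\end{enumerate}
If $\dim X=1$, the ring in {\rm(1)} can be chosen to have valuative dimension two. For every $D$ there is a continuum of dimension $n-1$ for which {\rm(2)} fails.
\end{theorem}

\begin{theorem}\label{Every}
Every continuum, of finite or infinite dimension, has a continuum ring.
\end{theorem}

The role of the residue field is explained by the next theorem, which involves no base ring.

\begin{theorem}\label{Vacant}
Let $T$ be a one-dimensional integrally closed local domain. All integrally closed overrings of $T$ are vacant if and only if $T$ has valuative dimension at most two. If the residue field of $T$ is uncountable and $X(T)$ is metrizable, this holds as soon as $T$ itself is vacant.
\end{theorem}

The closest earlier result is that one-dimensional integrally closed local overrings of a two-dimensional regular local ring are vacant \cite{Connected}. These rings have valuative dimension at most two, so Theorem~\ref{Vacant} contains that result. In the other direction, Theorem~\ref{Every} and Proposition~\ref{Dimension} give one-dimensional local vacant domains of arbitrarily large, and even infinite, valuative dimension.

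Monomial valuations alone do not suffice for Theorem~\ref{Main}: when $n\ge3$, a single rational weight vector destroys vacancy (Corollary~\ref{Monomial}). We instead embed $X$ in a space of valuations by successive approximation, as in the classical embedding theorem of dimension theory \cite{HW}. The idea that branching lowers the ambient dimension needed comes from Bowers' work on products of dendrites \cite{Bowers}. Other borrowed ideas are credited where they occur. Sections~\ref{SecVal}--\ref{SecVacant} treat arbitrary local domains, and the remaining sections carry out the construction.

\section{Valuation rings}\label{SecVal}

Let $(D,\m,k)$ be a local domain with quotient field $K$, and fix a nonzero $t\in\m$. Let $\V=\V(D)$ be the set of real valuations $v$ on $K$ such that $v(t)=1$ and the valuation ring $V_v$ dominates $D$. As in Berkovich's theory \cite{Berkovich}, we give $\V$ the coarsest topology in which the \emph{evaluation functions} $v\mapsto v(f)$, $f\in K^\times$, are continuous. By considering elements $f^b/t^a$, one sees that the sets $\{v:v(f)<0\}$ form a subbasis, and that for $v\neq v'$ there is an $f$ with $v(f)<0<v'(f)$.

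Write $\kappa(v)$ for the residue field of $v$, and $\tr(v)$ for its transcendence degree over $k$. For $Y\subseteq\V$, let $Y^\downarrow$ be the set of valuation overrings of $D$ contained in some $V_v$ with $v\in Y$. The members of $v^\downarrow=\{v\}^\downarrow$ are the pullbacks of the valuation rings of $\kappa(v)$ containing $k$.

A \emph{pole} of $f\in K$ is a valuation overring that does not contain $f$. For a tuple $g=(g_1,\dots,g_r)$ in $K^\times$, let $Z(g)$ be the set of valuation overrings whose maximal ideal contains every $g_i$. Denoting residues by bars, we have
\begin{gather}
\text{$f$ has no pole in $v^\downarrow$}\iff \text{$v(f)\ge0$ and $\bar f$ is algebraic over $k$},\label{NoPole}\\
v^\downarrow\cap Z(g)\ne\emptyset\iff\text{all $v(g_i)\ge0$ and $1\notin(\bar g_1,\dots,\bar g_r)k[\bar g]$}.\label{Meets}
\end{gather}

The valuation overrings of $D$ form a compact space in the patch topology, in which $Z(g)$ and the set of poles of $f$ are clopen. The sets $Z(g)$, with the whole space, form a basis of the inverse topology. An integrally closed domain is vacant if and only if every set of valuation overrings that intersects to it is dense, in the inverse topology, among its valuation overrings \cite[Section~4]{FFL}. Hence an integrally closed overring $T$ of $D$ is vacant if and only if every tuple $g$ satisfies the following condition.
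\begin{quote}
$(\ast)$ If $Z(g)$ contains an overring of $T$, then there is $f\in K\setminus T$ such that every pole of $f$ containing $T$ lies in $Z(g)$.
\end{quote}

\begin{lemma}\label{Closed}
If $E$ is a patch closed set of valuation overrings of $D$, then $\{v\in\V:v^\downarrow\cap E\neq\emptyset\}$ is closed in $\V$.
\end{lemma}

\begin{proof}
Let $v_\alpha\to v$ and $W_\alpha\in v_\alpha^\downarrow\cap E$. Passing to a subnet, we may assume $W_\alpha\to W\in E$ in the patch topology. If $v(f)<0$, then eventually $f\notin W_\alpha$, so $f\notin W$. Thus $W\subseteq V_v$.
\end{proof}

Suppose $T$ is a one-dimensional local domain, and take $D=T$. Then $T[1/t]=K$, so each valuation overring $W\ne K$ lies in $V_v$ for a unique $v\in\V(T)$. We have $v(f)<0$ exactly when $1/(tf^j)\in W$ for some $j\geq1$. Thus $W\mapsto v$ is continuous for both the Zariski and the patch topology. It maps the patch compact set $Z(t)$ onto a Hausdorff space, so it is a quotient map for both. Therefore $X(T)=\V(T)$, and this space is compact. The valuative dimension of $T$ is $1+\sup_{v\in X(T)}\tr(v)$.

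\begin{proposition}\label{Dimension}
If $Y\subseteq\V$ is compact and $\tr(v)\le m$ for all $v\in Y$, then $\dim Y\le m$.
\end{proposition}

\begin{proof}
We first show that for $g_0,\dots,g_m\in K^\times$, the image of $Y$ under $v\mapsto(v(g_0),\dots,v(g_m))$ has empty interior. Otherwise it has a rational interior point. Replacing each $g_i$ by a suitable $g_i^b/t^{a_i}$, we may assume this point is the origin. Let $Y_0$ be its fiber.

For each $v\in Y_0$ there is a polynomial $P$ over $D$, nonzero modulo $\m$, with $v(P(g))>0$. By compactness, a product $P$ of finitely many of these works on all of $Y_0$, and we may discard its terms with coefficients in $\m$. Let $\alpha$ range over the exponents of $P$. The inequality $v(P(g))>\min_\alpha v(g^\alpha)$ holds on an open set containing $Y_0$, hence for all $v\in Y$ whose image is near the origin. It forces two of the $v(g^\alpha)$ to be equal. So near the origin the image lies in finitely many hyperplanes, a contradiction.

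For finite $S\subseteq K^\times$, let $Y_S$ be the image of $Y$ in $\mathbb R^S$. Its projections to $m+1$ coordinates are nowhere dense. By Baire's theorem, some translate of $Y_S$ consists of points with at most $m$ rational coordinates. The set of all such points has dimension at most $m$ \cite{HW}. Finally, $Y$ is the inverse limit of the compact spaces $Y_S$, so $\dim Y\le m$.
\end{proof}

\section{The construction of continuum rings}\label{SecRings}

For a nonempty compact set $Y\subseteq\V$, put
\[
T_Y=\bigcap_{W\in Y^\downarrow}W,\qquad B_Y=\bigcap_{v\in Y}V_v,\qquad M_Y=\{f:v(f)>0\text{ for all }v\in Y\},
\]
so that $M_Y\subseteq T_Y\subseteq B_Y$. A nonconstant monic polynomial $p$ over $D$ \emph{suits} $g\in K^\times$ on $Y$ if
\[
v(p(g))=\deg p\cdot\min\{0,v(g)\}\quad\text{for all }v\in Y.
\]
We call $Y$ \emph{sparse} if every $g\in K^\times$ is suited on $Y$ by a linear polynomial or by two polynomials of coprime degrees. The use of such polynomials to produce Pr\"ufer and B\'ezout domains is classical \cite{Gilmer,Roquette}.

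\begin{proposition}\label{Ring}
Let $Y$ be sparse and connected.
\begin{enumerate}
\item $T_Y$ is a one-dimensional integrally closed local domain with maximal ideal $M_Y$. It dominates $D$, and its residue field is algebraic over $k$.
\item $T_Y^*=B_Y$ is a B\'ezout domain.
\item $X(T_Y)=Y$, and the valuation overrings of $T_Y$ are $K$ and the members of $Y^\downarrow$.
\item If $Y$ contains a discrete valuation, then $T_Y$ is atomic.
\item If $Y$ has more than one point, then $T_Y$ is neither Noetherian nor completely integrally closed, and it has infinitely many two-dimensional valuation overrings.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f\in T_Y$. By \eqref{NoPole}, the residue of $f$ at each $v\in Y$ has a minimal polynomial over $k$. Since the condition $v(p(f))>0$ is open, this polynomial is locally constant on $Y$, hence constant. So either $f\in M_Y$, or $f$ is a unit of $T_Y$ with residue algebraic over $k$. For nonzero $a,b\in M_Y$, compactness gives $b^j/a\in M_Y$ for large $j$. Hence $T_Y$ has dimension one.

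(2) The ring $B_Y$ is completely integrally closed and $tB_Y\subseteq T_Y$, so $B_Y=T_Y^*$. If $p$ has degree $m$ and suits $g$, then $g^i/p(g)\in B_Y$ for $0\le i\le m$, so $(1,g)^mB_Y=p(g)B_Y$. Thus $(1,g)B_Y$ is invertible, and sparseness shows that its class is trivial.

(3) Suppose $v'\in X(T_Y)\setminus Y$. By compactness there are $g_1,\dots,g_r$ with all $v'(g_i)>0$ and with $\min_iv(g_i)<0$ for every $v\in Y$. Let $h$ generate $\sum g_iB_Y$. Then $1/h\in M_Y$, so $v'(h)<0$. But $B_Y=T_Y^*\subseteq V_{v'}$, so $v'(h)>0$, a contradiction.

(4) The discrete value of an element bounds the number of nonunit factors in any of its factorizations.

(5) By (3), $T_Y$ is not a valuation ring. It is therefore not Noetherian by (1), and differs from $B_Y$ by (2). An element $f\in B_Y\setminus T_Y$ has transcendental residue at some $v\in Y$. Each of the infinitely many places of $k(\bar f)/k$ extends to a rank one valuation of $\kappa(v)$, whose pullback is two-dimensional.
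\end{proof}

\begin{lemma}\label{Cutoff}
Let $Y$ be sparse and connected, and let $Y_0,Y_1\subseteq Y$ be disjoint closed sets. There is $e\in B_Y$ with $v(e)>0$ on $Y_0$ and $v(e-1)>0$ on $Y_1$.
\end{lemma}

\begin{proof}
We may assume both sets are nonempty. Since $B_Y$ is B\'ezout, the evaluation functions on $Y$ are closed under minimum and maximum. Applying compactness to $Y_0$ and then to $Y_1$, we obtain $y\in K^\times$ with $v(y)<0$ on $Y_0$ and $v(y)>0$ on $Y_1$. Let $p$ suit $y$. Evaluating at a point of $Y_1$ shows that $p(0)$ is a unit. Take $e=p(0)/p(y)$.
\end{proof}

\section{Rings of valuative dimension two are vacant}\label{SecVacant}

In this section we prove Theorem~\ref{Vacant}. Here $D=T$ is a one-dimensional integrally closed local domain with residue field $k$. The first lemma adapts the usual method for contracting components of a relative curve \cite[Section~6.7]{BLR}.

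\begin{lemma}\label{PoleSet}
If $T$ has valuative dimension at most two, then every nonempty $Z(g)$ is the set of poles of a single element of $K$.
\end{lemma}

\begin{proof}
Let $C\subseteq\mathbb P^r_k$ be the closed fiber of the closure of $(1:g_1:\dots:g_r)$ in $\mathbb P^r_T$. The points of $C$ are the centers of the valuation overrings $W\neq K$, so $\dim C\le1$. The set $Z(g)$ consists of those centered at $P=(1:0:\dots:0)$.

By homogeneous prime avoidance there are forms $A,B,E$ over $T$ with the following properties. The form $A$ has finitely many zeros on $C$, and $P$ is one of them. The form $B$ vanishes at none of these zeros. The form $E$ vanishes at all of them except $P$. Taking powers, we may assume the forms have the same degree $m$. Adding $t\xi_0^m$ to $A$ if necessary, where $\xi_0$ is the first coordinate, we may assume $A(1,g)\ne0$. Put
\[
y=A(1,g)/B(1,g),\qquad e=E(1,g)/B(1,g).
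\]
For $W\ne K$, we have $y\in W$ exactly when $B$ does not vanish at the center of $W$, and $1/y\in W$ exactly when $A$ does not. Hence $e$ is integral over $T[y]$, and $e/y$ is integral over $T[1/y]$.

Let $W\in Z(y)\setminus Z(g)$. The localization of $W$ at $\sqrt{yW}$ is centered at a zero of $A$. This is a closed point, so it is also the center of $W$, and $E$ vanishes there. Thus $e\in\sqrt{yW}$. By patch compactness, there is one exponent $M$ such that $u=e^M/y$ lies in every $W\in Z(y)\setminus Z(g)$. Since $e$ is a unit in each member of $Z(g)$, the poles of $u$ that contain $y$ are exactly the members of $Z(g)$.

Choose a finitely generated subring $T_0\subseteq T$ such that $e$ satisfies a monic equation, of degree $q$ say, over $T_0[y]$. Put
\[
L_0=T_0[y,e],\qquad L_\infty=T_0[1/y,e/y],\qquad L=L_0[1/y].
\]
As a $T_0$-module, $L$ is spanned by the $e^jy^i$ with $0\le j<q$ and $i\in\mathbb Z$. Such an element lies in $L_0$ if $i\ge0$ and in $L_\infty$ if $i\le-j$. So $L/(L_0+L_\infty)$ is a Noetherian $T_0$-module. Considering the images of the powers of $u$, we find a nonconstant monic $p$ over $T_0$ such that $p(u)=b+f$ with $b\in L_0$ and $f\in L_\infty$.

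If $y\notin W$, then $f\in W$ and $W\notin Z(g)$. If $y\in W$, then $b\in W$, so $W$ is a pole of $f$ exactly when it is a pole of $u$. Hence the set of poles of $f$ is $Z(g)$.
\end{proof}

For the converse, fix $g_1,g_2\in K$. For $v\in X(T)$ with $v(g_1),v(g_2)\ge0$, let $\p_v\subseteq k[\xi_1,\xi_2]$ be the prime ideal of relations between their residues.

\begin{lemma}\label{Cover}
If $T$ is vacant and some $\p_v$ is zero, then every point of $k^2$ is a zero of some nonzero $\p_v$.
\end{lemma}

\begin{proof}
Translating $g_1,g_2$ by elements of $T$, we may assume the point is the origin. The set $Z(g_1,g_2)$ is nonempty by \eqref{Meets}, so some $f\notin T$ has all its poles there. Choose $v$ such that $f$ has a pole in $v^\downarrow$. By \eqref{Meets}, $\p_v$ is defined and vanishes at the origin.

Suppose $\p_v=0$. Then $V_v\notin Z(g_1,g_2)$, so $v(f)\ge0$, and $\bar f$ is transcendental by \eqref{NoPole}. One of the $\bar g_i$ is transcendental over $k(\bar f)$. Hence some valuation ring of $\kappa(v)/k$ contains neither $\bar f$ nor $\bar g_i$. Its pullback is a pole of $f$ outside $Z(g_1,g_2)$, a contradiction.
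\end{proof}

\begin{proof}[Proof of Theorem~\ref{Vacant}]
If $T$ has valuative dimension at most two, Lemma~\ref{PoleSet} verifies $(\ast)$ for every integrally closed overring. Otherwise choose $v_0\in X(T)$ and $g_1,g_2$ with $\p_{v_0}=0$. A single point is sparse, so $X(T_{\{v_0\}})=\{v_0\}$ by Proposition~\ref{Ring}. By Lemma~\ref{Cover}, the overring $T_{\{v_0\}}$ is not vacant.

Suppose in addition that $k$ is uncountable and $X(T)$ is metrizable. For $j=1,2$, let $X_j$ be the subspace where $\p_v$ is defined and has height $j$. For a prime $\p$ of height $j$, the set
\[
\{v\in X_j:\p_v=\p\}=\{v\in X_j:\p_v\supseteq\p\}
\]
is open in $X_j$, because $\p$ is finitely generated. Since $X_j$ is separable, only countably many nonzero primes $\p_v$ occur. Countably many nonzero polynomials have a common nonroot in $k^2$. By Lemma~\ref{Cover}, $T$ is not vacant.
\end{proof}

\section{Monomial valuations and charts}\label{SecCharts}

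From now on $D$ is a regular local ring of dimension $n\ge2$, with regular system of parameters $t=t_1,\dots,t_n$ and order valuation $\ord$. A \emph{chart} $(R,s)$ consists of a complete regular local ring $R\supseteq D$ and a regular system of parameters $s_1,\dots,s_N$ of $R$. We require that the order valuation of $R$ restrict to $\ord$ and that the residue field $k'$ of $R$ be finite over $k$.

Each nonzero $f\in R$ is a finite sum $\sum c_\alpha s^\alpha$ of distinct monomials with unit coefficients. For a weight vector $w\in(0,\infty)^N$, put
\[
v_w(f)=\min_\alpha w\cdot\alpha,\qquad \ini_wf=\sum_{w\cdot\alpha=v_w(f)}\bar c_\alpha\xi^\alpha .
\]
It is standard that these do not depend on the expansion, and that $v_w$ is a valuation with associated graded ring $k'[\xi_1,\dots,\xi_N]$. (For integral $w$, restrict the order valuation of the regular local ring $R[s_1^{1/w_1},\dots,s_N^{1/w_N}]$. In general, move $w$ to a nearby rational vector that orders the finitely many monomials involved in the same way.) Each $f$ has only finitely many initial forms as $w$ varies. If $v_w(f'/f'')=0$, the residue of $f'/f''$ is $\ini_wf'/\ini_wf''$. Let $\hat v_w\in\V$ be the restriction of $v_w/v_w(t)$ to $K$.

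\begin{lemma}\label{Sparse}
Given a chart and $g\in K^\times$, there is a linear polynomial, or a pair of polynomials of coprime degrees, suiting $g$ at every $\hat v_w$.
\end{lemma}

\begin{proof}
As $w$ ranges over the vectors with $v_w(g)\ge0$, the residue of $g$ takes finitely many values in $k'(\xi)$. Any nonconstant monic $p$ whose reduction vanishes at none of them suits $g$. If $k$ is infinite, take $p$ linear. If $k$ is finite, lift irreducible polynomials of two large consecutive degrees.
\end{proof}

\begin{corollary}\label{Monomial}
Let $P$ be a nonempty compact connected set of weight vectors for the parameters $t_1,\dots,t_n$, and let $Y=\{\hat v_w:w\in P\}$. Then Proposition~\ref{Ring} applies to $Y$. The ring $T_Y$ is vacant if and only if the entries of every $w\in P$ span a $\mathbb Q$-vector space of dimension at least $n-1$. In that case all its integrally closed overrings are vacant.
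\end{corollary}

\begin{proof}
The set $Y$ is sparse by Lemma~\ref{Sparse}. The field $\kappa(\hat v_w)$ is generated over $k$ by the Laurent monomials of weight zero, so the condition says that $\tr\le1$ on $Y$. If it holds, apply Theorem~\ref{Vacant}. If it fails, take multiplicatively independent Laurent monomials $g_1,g_2$ of weight zero for some $w\in P$. Each $\p_v$ is zero or contains one of $\xi_1,\xi_2$. So the conclusion of Lemma~\ref{Cover} fails at $(1,1)$.
\end{proof}

For $n=2$ this recovers the main result of \cite{Interval}, and adds that $T_I^*$ is B\'ezout. To go further we need to change charts. A chart \emph{refines} another \emph{on} a finite set $S\subseteq D\setminus\{0\}$ if each of its valuations $v_w$ agrees on $S$ with one of those of the other chart.

Adjoining to $R$ a root of a monic polynomial with irreducible reduction gives a chart with the same parameters, and it changes no values or initial forms on $R$. We may therefore replace $k'$ by any finite extension, and we do so freely.

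Next, let $p_1,\dots,p_N\in k'[u_1,\dots,u_m]$ be nonzero polynomials without constant term. Lift their nonzero coefficients to units of $R$, and put $a_i=s_i-p_i$. Then $(R[[u]],(a,u))$ is a chart, the \emph{substitution} of $p$ in $(R,s)$. Let $v'$ be its valuation with weights $b$ on $a$ and $\sigma$ on $u$, and put
\[
r_i=v'(s_i)=\min\{b_i,v_\sigma(p_i)\}.
\]
Let $H_S\in k'[\xi]$ be the product of $\xi_1\cdots\xi_N$ and all the initial forms, in $(R,s)$, of all the elements of $S$.

\begin{lemma}\label{Substitution}
With this notation, the following hold.
\begin{enumerate}
\item If $v_\sigma(p_i)\ge b_i$ for all $i$, then $v'=v_b$ on $R$.
\item If $H_S(\ini_\sigma p_1,\dots,\ini_\sigma p_N)\ne0$, then $v'=v_r$ on $S$. If moreover $b_i>r_i$ for all $i$, the $v'$-initial form of $f\in S$ is $(\ini_rf)(\ini_\sigma p)$.
\end{enumerate}
In particular, if $H_S(\ini_\sigma p)\ne0$ for all $\sigma$, the new chart refines the old one on $S$.
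\end{lemma}

\begin{proof}
Write $\ini'$ for $v'$-initial forms. If $(\ini_rf)(\ini's_1,\dots,\ini's_N)$ is nonzero, then it equals $\ini'f$, and $v'(f)=v_r(f)$. In (1), $\ini's_i$ is the variable $\ini'a_i$ plus a polynomial in $u$, so these forms are algebraically independent. In (2), specialize the variable $\ini'a_i$ to $\ini_\sigma p_i$ if $b_i<v_\sigma(p_i)$, and to $0$ otherwise. This sends $\ini's_i$ to $\ini_\sigma p_i$, and $\ini_rf$ divides $H_S$. Finally, $\ini's_i=\ini_\sigma p_i$ when $b_i>r_i$.
\end{proof}

We compare valuations by the possibly infinite distance
\[
d(v,v')=\sup_{0\ne f\in\m}\bigl|\log\bigl(v(f)/v'(f)\bigr)\bigr|,
\]
which is suggested by Izumi's inequality; compare \cite{BFJ}. In any chart,
\begin{equation}\label{Lipschitz}
d(\hat v_w,\hat v_{w'})\le2\max_i|\log(w_i/w_i')| .
\end{equation}
Taking $w'=(1,\dots,1)$ shows that $\hat v_w$ is at finite distance from $\ord$.

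\begin{lemma}\label{Push}
Let $w(\lambda)$, $\lambda\ge0$, be weight vectors in a chart whose entries are nondecreasing in $\lambda$. Suppose at most $n-1$ entries are bounded and $v_{w(\lambda)}(t)$ is constant. Then $d(\hat v_{w(0)},\hat v_{w(\lambda)})$ is nondecreasing and unbounded.
\end{lemma}

\begin{proof}
Monotonicity is clear. If the distance is bounded, there is $C$ with $v_{w(\lambda)}\le C\ord$ on $D$ for all $\lambda$. Let $J\subseteq R$ be generated by the parameters of unbounded weight, and choose an integer $C'$ with $C'\min_iw_i(0)\ge C$. An element of $D\cap(J+\m_R^{C'j})$ has value at least $Cj$ for large $\lambda$, so it lies in $\m^j$. Therefore
\[
\operatorname{length}(D/\m^j)\le[k':k]\operatorname{length}\bigl(R/(J+\m_R^{C'j})\bigr)=O(j^{n-1}),
\]
which contradicts $\dim D=n$.
\end{proof}

\section{Families of valuations}\label{SecFamilies}

Assume $n\ge3$. Fix a continuum $X$ with a metric, fix $x_*\in X$, and put $X^\circ=X\setminus\{x_*\}$. A \emph{family} is a continuous map $\phi:X\to\V$. The distance between two families is $d(\phi,\psi)=\sup_xd(\phi(x),\psi(x))$. Convergence for $d$ implies uniform convergence of each function $x\mapsto\phi(x)(f)$, and Cauchy sequences of families converge to families. In particular, if $A\subseteq X$ is closed and $O\subseteq\V$ is open, the condition $\phi(A)\subseteq O$ is open for $d$.

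To obtain atomic rings we keep a discrete valuation at $x_*$. The following construction is a variant of Osgood's classical example. Since $k[[z]]$ has infinite transcendence degree over $k$ \cite{MS}, we may choose $c_1,\dots,c_n\in\hat D[[z]]$ with algebraically independent images in $k[[z]]$. Consider the chart $R_0=\hat D[[\tau,z]]$ with parameters
\[
a_1=t_1-\tau c_1,\ \dots,\ a_n=t_n-\tau c_n,\ \tau,\ z.
\]
An element $f\in D$ of order $j$ is $\Phi(t_1,\dots,t_n)$ for a form $\Phi$ of degree $j$ over $D$ with nonzero reduction. Its image in the domain $R_0/(a)$ is $\tau^j\Phi(c)$. This is nonzero, because $\Phi(c)$ has nonzero image in $R_0/(a,\tau)=k[[z]]$.

It follows that for the weights $(\lambda,\dots,\lambda,1,1)$ with $\lambda$ large, the value and initial form of $f$ are independent of $\lambda$, and the initial form involves only $\tau$ and $z$. Hence $\hat v_{(\lambda,\dots,\lambda,1,1)}$ converges as $\lambda\to\infty$ to a discrete valuation $v_*\in\V$ with $\tr(v_*)\le1$. By Lemma~\ref{Push}, $d(v_*,\ord)=\infty$. Taking $\lambda=1/\dist(x,x_*)$ defines a family $\phi_0$ with $\phi_0(x_*)=v_*$.

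An \emph{admissible family} is a family $\phi$, together with a chart and a continuous map $\rho:X^\circ\to(0,\infty)^N$, such that $\phi(x)=\hat v_{\rho(x)}$ on $X^\circ$ and such that near $x_*$ the family agrees either with $\phi_0$ or with the constant family $\ord$. The second option is used only in Section~\ref{SecOther}.

\begin{lemma}\label{Admissible}
Let $\phi$ be admissible.
\begin{enumerate}
\item $\phi(X)$ is sparse.
\item If $\phi(X)^\downarrow$ meets $Z(g)$, then so does $\phi(X^\circ)^\downarrow$.
\item Let $A\subseteq X^\circ$ be compact and $\delta>0$. There is a finite $S\subseteq D\setminus\{0\}$ such that, if $x\in A$ and $y\in X$ satisfy $\phi(x)=\phi(y)$ on $S$, then $d(\phi(x),\phi(y))<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{Sparse} and continuity at $x_*$. For $x$ near $x_*$, the $g_i$ have the same values and residues at $\phi(x)$ as at $\phi(x_*)$, so (2) follows from \eqref{Meets}.

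For (3), $\phi$ is $d$-continuous on $X^\circ$ by \eqref{Lipschitz}. At $x_*$, either $\phi$ is locally constant or $\phi(x_*)$ is at infinite distance from $\phi(A)$. So the pairs $(x,y)\in A\times X$ with $d(\phi(x),\phi(y))\ge\delta$ form a compact set. It is covered by the open sets $\{\phi(x)(f)\ne\phi(y)(f)\}$ for $0\neq f\in D$, and we take a finite subcover.
\end{proof}

Call a property of families \emph{attainable} if, for every admissible $\phi$, every $\epsilon>0$ and every finite $S\subseteq D\setminus\{0\}$, there is an admissible $\psi$ such that:
\begin{itemize}
\item $d(\phi,\psi)<\epsilon$, and $\psi=\phi$ near $x_*$;
\item the chart of $\psi$ refines that of $\phi$ on $S$;
\item every family sufficiently $d$-close to $\psi$ has the property.
\end{itemize}
Each of the next three sections shows that one property is attainable. In the proofs, $\phi$, $\rho$ and $S$ are as above, we assume $t\in S$, and $\delta=\epsilon/10$.

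\section{Points can be separated}\label{SecSeparate}

To separate a closed set $A$ from a closed set $B$, we move the valuations over $A$ a definite distance without changing their values on a large finite set. This is the only step that uses the bound $\dim X\le n-2$.

\begin{lemma}\label{Separate}
Suppose $\dim X\le n-2$. If $A,B\subseteq X$ are disjoint closed sets and $x_*\notin A$, the property $\phi(A)\cap\phi(B)=\emptyset$ is attainable.
\end{lemma}

\begin{proof}
The property is open, so it suffices to arrange it for $\psi$. We may assume $A\neq\emptyset$. Cover $A$ by finitely many small nonempty open sets $U_\nu$ with closures in $X^\circ$, such that no point lies in more than $n-1$ of the closures. If the sets are small enough, there are positive integers $m_{i\nu}$ with
\[
\max_i\rho_i/m_{i\nu}\le\exp(\delta)\min_i\rho_i/m_{i\nu}\quad\text{on }U_\nu .
\]
Choose continuous $\chi_\nu:X\to[0,1]$ vanishing off $U_\nu$, with $\max_\nu\chi_\nu=1$ on $A$. On $X^\circ$ put
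\[
\sigma_\nu=\exp(-\delta\chi_\nu)\max_i\rho_i/m_{i\nu},\qquad r_i=\min\{\rho_i,\ \min_\nu m_{i\nu}\sigma_\nu\}.
\]
Then $\exp(-\delta)\rho_i\le r_i\le\rho_i$. Moreover $m_{i\nu}\sigma_\nu\ge\rho_i$ off $U_\nu$, and $m_{i\nu}\sigma_\nu\le\rho_i$ where $\chi_\nu=1$. Hence $r=\rho$ near $x_*$, and
\begin{equation}\label{Active}
r_i(x)=\min\{m_{i\nu}\sigma_\nu(x):x\in U_\nu\}\quad\text{for }x\in A.
\end{equation}
The weights $r$ define an admissible family $\phi'$ with $d(\phi,\phi')\le2\delta$. Enlarge $S$ so that Lemma~\ref{Admissible}(3) holds for $\phi'$, $A$ and $\delta$.

After enlarging $k'$, choose $c_{i\nu}\in k'$ such that
\[
H_S\Bigl(\sum_{\nu\in I_1}c_{1\nu},\dots,\sum_{\nu\in I_N}c_{N\nu}\Bigr)\ne0
\]
for all nonempty sets of indices $I_1,\dots,I_N$. This only requires finitely many nonzero polynomials not to vanish. Substitute $p_i=\sum_\nu c_{i\nu}u_\nu^{m_{i\nu}}$. Evaluating at $u=(1,\dots,1)$ shows that $H_S$ does not vanish on any tuple of initial forms of the $p_i$. So the new chart refines the old one on $S$.

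For $x\in X^\circ$ and $\lambda\ge0$, let $\omega(x,\lambda)\in\V$ be given by the weights
\[
r_i(x)+\lambda\ \text{ on }a_i,\qquad \sigma_\nu(x)+\lambda\dist(x,U_\nu)\ \text{ on }u_\nu .
\]
By Lemma~\ref{Substitution}(1), $\omega(x,0)=\phi'(x)$. Now let $x\in A$. By \eqref{Active} and Lemma~\ref{Substitution}(2), $\omega(x,\lambda)=\phi'(x)$ on $S$ for every $\lambda$, and the value of $t$ before normalization does not depend on $\lambda$. At most $n-1$ weights stay bounded. By Lemma~\ref{Push}, $d(\omega(x,\lambda),\phi'(x))$ is nondecreasing and unbounded in $\lambda$.

The function $\Delta(x,\lambda)=\max_{\mu\le\lambda}d(\omega(x,\mu),\phi'(x))$ is continuous on $X^\circ\times[0,\infty)$ and nondecreasing in $\lambda$. We can therefore cover $A$ by finitely many open sets $N_j$, with closures disjoint from $B\cup\{x_*\}$, and find $\lambda_j$ such that $\delta<\Delta(x,\lambda_j)<2\delta$ on $N_j$. Using a partition of unity, combine the constants $\lambda_j$ on $N_j$ and $0$ on $X\setminus A$ into a function $\lambda(x)$. Put $\psi(x)=\omega(x,\lambda(x))$ on $X^\circ$ and $\psi(x_*)=\phi(x_*)$. Then $\psi$ is admissible, $d(\psi,\phi')\le2\delta$, and $\psi=\phi'$ on $B$. Also $d(\psi(x),\phi'(x))>\delta$ for $x\in A$.

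Suppose $\psi(x)=\psi(y)$ with $x\in A$ and $y\in B$. Then $\psi(x)=\phi'(y)$, so $\phi'(x)=\phi'(y)$ on $S$. By the choice of $S$, we get $d(\phi'(x),\psi(x))<\delta$, a contradiction.
\end{proof}

\section{Curves can be given small residue fields}\label{SecCurves}

When $\dim X=1$ we want $\tr\le1$ along the whole family. Since $K$ may be uncountable, we express this through countably many conditions on Hilbert functions. For $v\in\V$ put
\[
h_v(\gamma)=\dim_k\{f\in D:v(f)\ge\gamma\}/\{f\in D:v(f)>\gamma\}.
\]
Let $G_m$ be the set of $v$ for which there is $j\ge1$ such that $h_v(\gamma)<\binom{j+2}{2}$ for all $\gamma\le jm$.

If $v$ lies in infinitely many $G_m$, then $\tr(v)\le1$. Otherwise there are $f_0,f_1,f_2\in D$ of a common value $\gamma$ such that $f_1/f_0$ and $f_2/f_0$ have algebraically independent residues. The monomials of degree $j$ in the $f_i$ then show that $h_v(j\gamma)\ge\binom{j+2}{2}$ for every $j$, so $v\notin G_m$ for $m\geq\gamma$.

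\begin{lemma}\label{Curve}
Suppose $\dim X=1$. For compact $A\subseteq X^\circ$ and $m\ge1$, the property $\phi(A)\subseteq G_m$ is attainable.
\end{lemma}

\begin{proof}
We first show that $G_m$ is open for $d$. Let $v\in G_m$, with $j$ as in the definition. If $d(v,v')<\eta$, then $h_{v'}(\gamma)$ is at most the sum of the $h_v(\gamma')$ with $\exp(-\eta)\gamma\le\gamma'\le\exp(\eta)\gamma$. The valuation $v$ takes only finitely many values on $D$ below any bound. So for small $\eta$ and all $\gamma\le jm$, this sum has at most one nonzero term, and that term has $\gamma'\le jm$. Hence $v'\in G_m$. Since $\psi(A)$ is $d$-compact for admissible $\psi$, it suffices to arrange $\psi(A)\subseteq G_m$.

As $\dim A\le1$, every map $A\to\mathbb R^2$ is a uniform limit of maps that omit the origin \cite[Chapter~VI]{HW}. By Baire's theorem, $\rho|_A$ is a uniform limit of maps that avoid all rational linear subspaces of codimension two in $\mathbb R^N$. Extend a small such perturbation to one with compact support in $X^\circ$. This defines $\psi$, in the same chart as $\phi$. For $x\in A$, the exponents of the monomials of a given weight lie on a line. Hence $h_{\psi(x)}(\gamma)=O(1+\gamma)$, and $\psi(x)\in G_m$.
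\end{proof}

\section{Poles can be inserted}\label{SecPoles}

When $\dim X\ge2$, Proposition~\ref{Dimension} rules out valuative dimension two, and we must verify $(\ast)$ one tuple at a time. We say that $Y\subseteq\V$ \emph{settles} a tuple $g$ if one of the following holds.
\begin{enumerate}
\item[(i)] $Y^\downarrow\cap Z(g)=\emptyset$.
\item[(ii)] Some $v\in Y$ has $v(g_i)>0$ for all $i$.
\item[(iii)] There is $f\in K$ whose poles in $Y^\downarrow$ all lie in $Z(g)$, and there are $v,v'\in Y$ and a polynomial $q$ over $D$ with unit constant term such that $v(f)>0$ and $v'(q(f))>0$.
\end{enumerate}

\begin{lemma}\label{Settles}
If $Y$ is sparse and connected and settles $g$, then $(\ast)$ holds for $T_Y$ and $g$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{Ring}. In case (i) there is nothing to prove. In case (ii), apply Lemma~\ref{Cutoff} with $Y_1=\{v\}$ and $Y_0=\{v'\in Y:\min_iv'(g_i)\le0\}$. For large $M$, the element $f=e^M/t$ has positive value on $Y_0$, so its poles in $Y^\downarrow$ lie in $Z(g)$. Also $v(f)=-1$, so $f\notin T_Y$. In case (iii), $f\in T_Y$ would imply $f\in M_Y$ and hence $v'(q(f))=0$.
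\end{proof}

\begin{lemma}\label{Insert}
For every tuple $g$, the property that $\phi(X)$ settles $g$ is attainable.
\end{lemma}

\begin{proof}
The property is open by Lemma~\ref{Closed}, so it suffices to arrange it for $\psi$. We may assume that (i) and (ii) fail for $\phi(X)$. The plan is to attach a short arc to the family, over one point of which a suitable element has its only poles.

\emph{Step 1: making the weights locally constant.}
By Lemma~\ref{Admissible}(2), there is $x_0\in X^\circ$ such that $\phi(x_0)^\downarrow$ meets $Z(g)$. Enlarge $S$ to contain a numerator and a denominator of each $g_i$. Consider the weight vectors that give these elements the same initial forms as $\rho(x_0)$ does, and give the values of the $g_i$ the same signs. They are defined by rational linear equations and strict inequalities. So they include a rational vector $w$ as close to $\rho(x_0)$ as we wish.

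Change $\rho$ slightly near $x_0$ so that it equals $w$ on an open neighborhood $U$ of $x_0$ with closure in $X^\circ$. This gives an admissible $\phi'$ with $d(\phi,\phi')<\delta$. After scaling $\rho$, we may assume that $w$ is integral. Put $v_0=\hat v_w$, and enlarge $S$ so that Lemma~\ref{Admissible}(3) holds for $\phi'$, $\{x_0\}$ and $\delta$.

The residues $\bar g_i\in k'(\xi)$ at $v_0$ are homogeneous of $w$-degree zero. They are not all zero, because (ii) fails. By \eqref{Meets} and lying over, they generate a proper ideal of $\bar k[\bar g]$, where $\bar k$ is an algebraic closure of $k'$.

\emph{Step 2: choosing a curve.}
We claim that there are $c_1,\dots,c_N\in\bar k[z]$ such that $H_S(c(z))\ne0$ and every $\bar g_i(c(z))$ vanishes at $z=0$. The closure in $\mathbb P^N\times\mathbb A^r$ of the graph of the rational map $\bar g$ is irreducible. By properness and Step 1, it has a point over $0\in\mathbb A^r$. Choose an irreducible curve on it through this point that meets the graph over $\{H_S\ne0\}\subseteq\mathbb A^N$. A branch of the curve at the point gives Laurent series $c_i(z)$ at which the denominators of the $\bar g_i$ are nonzero, and such that each $\bar g_i(c(z))$ vanishes at $0$.

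By homogeneity we may multiply $c_i$ by $z^{Mw_i}$, and so assume that the $c_i$ are power series. The two properties survive any change of the $c_i$ in high enough order. Truncating, and adding general constant multiples of a high power of $z$, proves the claim. Enlarge $k'$ to contain the coefficients.

If $\bar g_i\ne0$, its numerator divides $H_S$, so $\bar g_i(c(z))$ is nonzero and hence nonconstant. Thus $L=k(\bar g(c(z)))$ is a function field of one variable over $k$. The point $z=0$ induces a place $P$ of $L$ at which all the $\bar g_i(c(z))$ vanish. By the Riemann--Roch theorem, some nonconstant $\bar h\in L$ has $P$ as its only pole. Choose polynomials $h_1,h_2$ over $D$ with
\[
\bar h=\bar h_1(\bar g(c(z)))/\bar h_2(\bar g(c(z))),
\]
and put $h=h_1(g)/h_2(g)$. After enlarging $k'$ again, choose $z_1,z_2\in k'$ at which $H_S(c(z))$ and $\bar h_2(\bar g(c(z)))$ are nonzero, and such that $\bar h(z_1)$ and $\bar h(z_2)$ are not conjugate over $k$.

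\emph{Step 3: attaching an arc.}
Let $\ell=\max_i\deg c_i$, and substitute the forms
\[
p_i=(u_1+u_2)^{\ell w_i}\,c_i\Bigl(\frac{z_1u_1+z_2u_2}{u_1+u_2}\Bigr).
\]
According as $\sigma_1<\sigma_2$, $\sigma_1=\sigma_2$ or $\sigma_1>\sigma_2$, the form $\ini_\sigma p_i$ is $c_i(z_1)u_1^{\ell w_i}$, $p_i$ or $c_i(z_2)u_2^{\ell w_i}$. So $v_\sigma(p_i)=\ell w_i\min\{\sigma_1,\sigma_2\}$. Evaluating at $(1,0)$ or $(0,1)$ shows that $H_S(\ini_\sigma p)\ne0$. Hence the new chart refines the old one on $S$.

For $\lambda\ge0$ and $\eta\in\mathbb R$, let $\omega(\lambda,\eta)\in\V$ be given by the weights
\[
b_i=w_i+\lambda,\qquad \sigma=\ell^{-1}\bigl(1+\max\{\eta,0\},\ 1+\max\{-\eta,0\}\bigr).
\]
By Lemma~\ref{Substitution}, $\omega(0,\eta)=v_0$, and every $\omega(\lambda,\eta)$ agrees with $v_0$ on $S$. Identify $z$ with $(z_1u_1+z_2u_2)/(u_1+u_2)$. For $\lambda>0$, the same lemma shows that the residues of $g_i$ and $h$ at $\omega(\lambda,\eta)$ are
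\begin{equation}\label{Residues}
\bar g_i(c(\zeta))\ \text{ and }\ \bar h(\zeta),\qquad\text{where }\zeta=\begin{cases}z_1&\text{if }\eta<0,\\ z&\text{if }\eta=0,\\ z_2&\text{if }\eta>0.\end{cases}
\end{equation}

Since $n\ge3$, Lemma~\ref{Push} gives $\lambda_0$ with $d(\omega(\lambda_0,0),v_0)=2\delta$. By \eqref{Lipschitz} there is $\eta_0>0$ such that $d(\omega(\lambda,\eta),\omega(\lambda,0))<\delta$ for all $\lambda$ and all $|\eta|\le\eta_0$. Let $\Gamma$ be the polygonal arc from $(0,-\eta_0)$ through $(\lambda_0,-\eta_0)$ to $(\lambda_0,\eta_0)$. Choose a continuous $\theta:X\to\Gamma$ sending $X\setminus U$ to the first point and $x_0$ to the last. It is onto, since $X$ is connected.

Put $\psi=\omega\circ\theta$ on $U$ and $\psi=\phi'$ elsewhere. Then $d(\psi,\phi')\le3\delta$. On $X^\circ\setminus U$, Lemma~\ref{Substitution}(1) shows that $\psi$ is given in the new chart by
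\[
b=\rho,\qquad \sigma=\ell^{-1}\bigl(\max_i\rho_i/w_i\bigr)(1,1+\eta_0).
\]
These weights agree with those of $\omega\circ\theta$ on the boundary of $U$. So $\psi$ is admissible.

\emph{Step 4: verifying {\rm(iii)}.}
Put
\[
Y=\psi(X),\qquad Y_0=Y\cap\phi'(X),\qquad Y_1=\{\omega(\lambda_0,\eta):0\le\eta\le\eta_0\}.
\]
The members of $Y_1$ agree with $v_0$ on $S$ and lie at distance more than $\delta$ from it. By the choice of $S$, the sets $Y_0$ and $Y_1$ are disjoint. Take $e$ as in Lemma~\ref{Cutoff}. Let $\pi$ be a monic lift to $D$ of the minimal polynomial of $\bar h(z_1)$ over $k$. Put $f=e^M\pi(h)$, with $M$ so large that $v(f)>0$ on $Y_0$.

A point $v$ of $Y\setminus(Y_0\cup Y_1)$ is $\omega(\lambda,\eta)$ for some $\lambda>0$ and $\eta<0$. By \eqref{Residues}, $v(f)>0$ there as well. On $Y_1$, the elements $f$ and $\pi(h)$ have the same residue. For $\eta>0$ this residue is $\bar\pi(\bar h(z_2))$, which is nonzero and algebraic over $k$.

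Therefore a pole $W\in Y^\downarrow$ of $f$ lies in $\omega(\lambda_0,0)^\downarrow$ and is a pole of $h$. It induces on $L$ a valuation ring that contains $k$ but not $\bar h$, and this must be the ring of $P$. Hence $W\in Z(g)$. Now (iii) holds with $v=v_0$, with $v'=\omega(\lambda_0,\eta_0)$, and with $q$ a lift of the minimal polynomial of $\bar\pi(\bar h(z_2))$.
\end{proof}

\section{Continuum rings exist over regular local rings}\label{SecProof}

We now prove the equivalence in Theorem~\ref{Main}. Clearly (1) implies (2). If (2) holds and $k$ is uncountable, then $T$ has valuative dimension at most two by Theorem~\ref{Vacant}, so $\dim X=1$ by Proposition~\ref{Dimension}. Thus (2) implies (3), with no restriction on $\dim X$.

Assume (3). If $k$ is countable, choose a countable subring of $D$ that maps onto every $D/\m^j$, and let $K_0$ be its quotient field. On a compact set $Y\subseteq\V$, the values of the $t_i$ are bounded away from zero and the value of each element of $K^\times$ is bounded. Approximating a numerator and a denominator therefore gives, for every $g\in K^\times$ and every real $C$,
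\begin{equation}\label{Dense}
\text{an element $g'\in K_0^\times$ with $v(g-g')>C$ for all $v\in Y$.}
\end{equation}

List the following attainable properties as $\mathcal P_1,\mathcal P_2,\dots$.
\begin{enumerate}
\item[(a)] $\phi(A)\cap\phi(B)=\emptyset$, where $A$ and $B$ are disjoint closures of members of a countable base of $X$, and $x_*\notin A$.
\item[(b)] If $\dim X=1$: for each $m$, the property that $\phi(x)\in G_m$ whenever $\dist(x,x_*)\ge1/m$.
\item[(c)] If $k$ is countable: for each tuple $g$ in $K_0^\times$, the property that $\phi(X)$ settles $g$.
\end{enumerate}

Starting from $\phi_0$, $\epsilon_0=1$ and $S_0=\{t\}$, we choose admissible families $\phi_j$, numbers $0<\epsilon_j\le\epsilon_{j-1}/2$, and finite sets $S_j\supseteq S_{j-1}$ as follows. By attainability we can arrange that $d(\phi_{j-1},\phi_j)<\epsilon_{j-1}$, that $\phi_j(x_*)=v_*$, that the chart of $\phi_j$ refines the preceding chart on $S_{j-1}$, and that every family within $2\epsilon_j$ of $\phi_j$ has $\mathcal P_j$. If $k$ is countable, we then apply Lemma~\ref{Sparse}, in the chart of $\phi_j$, to the $j$th element $a/b$ of $K_0^\times$, where $a,b\in D$. For each polynomial $p$ so obtained, we put $a$, $b$ and $b^{\deg p}p(a/b)$ into $S_j$. These polynomials then suit $a/b$ in all later charts.

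The $\phi_j$ converge to a family $\phi$ with $d(\phi,\phi_j)\le2\epsilon_j$, so $\phi$ has every $\mathcal P_j$. By (a), $\phi$ is a homeomorphism of $X$ onto $Y=\phi(X)$. This set contains the discrete valuation $v_*$.

We check that $Y$ is sparse. Suppose first that $k$ is countable. The chosen polynomials suit the elements of $K_0^\times$ on $Y$, by passage to the limit. If $v(g-g')>0$ on $Y$, a polynomial that suits $g'$ also suits $g$, so \eqref{Dense} finishes this case. Suppose next that $k$ is uncountable, and let $g\in K^\times$. As $c\in D$ runs over a set of representatives of $k$, the open sets $\{v\in Y:v(g-c)>0\}$ are pairwise disjoint. Since $Y$ is separable, one of them is empty, and then $\xi-c$ suits $g$.

By Proposition~\ref{Ring}, $T_Y$ dominates $D$ and has all the properties of a continuum ring for $X$ except possibly vacancy. If $\dim X=1$, then (b) and the choice of $v_*$ give $\tr\le1$ on $Y$. So $T_Y$ has valuative dimension two, and it is vacant by Theorem~\ref{Vacant}.

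Otherwise $k$ is countable. Given a tuple $g$ in $K^\times$, use \eqref{Dense} to choose $g_i'\in K_0^\times$ with $g_i'/g_i\in1+M_Y$. Then $Z(g)$ and $Z(g')$ contain the same overrings of $T_Y$. So $(\ast)$ holds by (c) and Lemma~\ref{Settles}, and $T_Y$ is vacant. This proves that (3) implies (1).

\section{Other continua}\label{SecOther}

It remains to consider continua of dimension greater than $n-2$. We first prove the last assertion of Theorem~\ref{Main}. Let $C\subseteq[0,1]$ be the Cantor set, and put
\[
X=\bigl(C\times[0,1]^{n-1}\bigr)\cup\bigl([0,1]\times\{0\}\bigr)\subseteq\mathbb R\times\mathbb R^{n-1}.
\]
This is a continuum of dimension $n-1\ge2$. If $k$ is uncountable, then (2) fails for $X$, because (2) implies (3).

Suppose $k$ is countable and (2) holds. Then $X$ embeds in $\V(D)$. It contains uncountably many disjoint cubes of dimension $n-1$, and by Proposition~\ref{Dimension} each cube contains a valuation $v$ with $\tr(v)\ge n-1$. However, there are only countably many such valuations. Indeed, by \eqref{Dense} there are $g_1,\dots,g_{n-1}\in K_0$ with algebraically independent residues at $v$. The center of $v$ on $D[g]$ is then $\m D[g]$, and this prime has height one by the dimension inequality \cite[Theorem~15.5]{Matsumura}. By the Krull--Akizuki theorem, the localization at this prime has only finitely many valuation overrings. So each of the countably many tuples accounts for finitely many $v$. This contradiction completes the proof of Theorem~\ref{Main}.

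If the base ring is allowed to grow, the restriction on dimension disappears.

\begin{proof}[Proof of Theorem~\ref{Every}]
Let $k$ be a countable field. Let $D_n$ be the localization of $k[t_1,\dots,t_n]$ at the origin, and let $K_n$ be its quotient field. Put $D_\infty=\bigcup D_n$; its quotient field $K_\infty$ is countable. We repeat the construction of Section~\ref{SecProof}, starting from the constant family $\ord$ on $D_3$, but we separate points by adjoining variables.

Suppose we have an admissible family on $D_n$ that equals $\ord$ near $x_*$, with chart $(R,s)$ and weights $\rho$. Given a pair $A,B$ as in (a), choose a continuous $\beta:X\to[1,2]$ that equals $2$ on $A$, and equals $1$ on $B$ and near $x_*$. In the chart $(R[[t_{n+1}]],(s,t_{n+1}))$, give $t_{n+1}$ the weight $\beta(x)v_{\rho(x)}(t)$. The result is an admissible family on $D_{n+1}$ that extends the given one and equals $\ord$ near $x_*$. The value of $t_{n+1}$ separates the images of $A$ and $B$. Polynomials that suited an element of $K_n$ throughout the old chart still do so throughout the new one.

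Alternate this step, running through all pairs $A,B$, with applications of Lemmas~\ref{Insert} and~\ref{Sparse}, running through all tuples and all elements of $K_\infty^\times$. Each tuple or element is treated at a stage when it lies in the current $K_n$. Neither lemma restricts $\dim X$. Restriction from $D_{n+1}$ to $D_n$ does not increase $d$. So, with $\epsilon_j$ and $S_j$ chosen as before, the restrictions to each $K_n$ converge, and every property that was arranged persists in the limit.

We obtain an embedding of $X$ onto a sparse set $Y\subseteq\V(D_\infty)$ that contains the discrete valuation $\ord$. Each tuple is settled by the restriction of $Y$ to some $K_n$. Intersecting valuation rings with $K_n$ shows that it is settled by $Y$. By Proposition~\ref{Ring} and Lemma~\ref{Settles}, whose proofs apply to any local domain, $T_Y$ is a continuum ring for $X$.
\end{proof}

For a regular local ring $D$ of dimension $n\ge3$ with uncountable residue field, the answer is complete: the continua that occur over $D$ are exactly those of dimension one. For a countable residue field, all continua of dimension at most $n-2$ occur. None of dimension at least $n$ occurs, by Proposition~\ref{Dimension} and the dimension inequality. In dimension $n-1$ we have shown that not all continua occur, but we have not determined which ones do.

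\end{document}
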